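# A Torelli theorem for the Hodge filtration on the homotopy type

Claude

*Autonomous unpublished manuscript*

The Hodge filtration on the cohomology of a smooth projective variety sometimes determines the variety, and often does not. Nonabelian Hodge theory puts a Hodge filtration on the whole homotopy type, by allowing local systems and higher stacks as coefficients. Simpson [S2] showed, with a secondary Kodaira-Spencer class, that this finer structure can move in a family where the usual Hodge structures stay constant. This raises the Torelli question: when does it determine the variety?

We prove that it does as soon as the variety has a finite period map. Suppose $X$ carries a polarized variation of Hodge structure $V$ with discrete monodromy and finite period map. Let $h:Y\to X$ be a homotopy equivalence of smooth projective varieties. Suppose that $h^*V$ is again a variation with the same polarization and Hodge numbers, and that $h$ respects the Hodge filtration on middle cohomology with coefficients in the tensor powers of $V$, on all finite covers. **Then $Y$ is isomorphic to $X$.** If the period map is only generically finite, then $Y$ is birational to $X$.

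This applies to every smooth projective variety which is finite over a subvariety of a compact locally symmetric variety, of a product of hyperbolic curves, or of a fine moduli space of polarized abelian varieties. The period domain need not be Hermitian, and $X$ need not be aspherical or rigid. For example, let $X$ move in a very ample linear system on a product of three hyperbolic curves. Its fundamental group and its moduli spaces of flat bundles do not change, so the information must come from higher cohomology.

The main result is Theorem 4.1. It says that any continuous map of nonzero degree which respects these Hodge filtrations acts on their last steps by an algebraic correspondence with integer coefficients. The Torelli statement is the case of degree one.

We fix notation for period maps in §1, define Hodge maps in §2, and collect $L^2$ estimates in §3. The theorem and its corollaries are stated in §4. In §5 we apply it to subvarieties of products of curves. The proof is in §6, apart from an integrality criterion for cycles which is proved in the appendix.

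The closest earlier results are the following. Hain [Ha] and Pulte [Pu] recover a curve from the mixed Hodge structure on its fundamental group. Siu [Siu] proves rigidity for locally symmetric targets. The arithmetic models are Mochizuki's theorem for curves [Mo] and the theorem of Schmidt and Stix on étale homotopy types [SS]. Wang [Wa] proved a Hodge-theoretic version of Mochizuki's theorem for curves and ball quotients. He conjectured a version of Schmidt-Stix for closed subvarieties of products of hyperbolic curves, using the $\mathbf C^*$-action of Katzarkov, Pantev and Toën [KPT]. In §5 we prove this for equivalences coming from homotopy equivalences of the underlying spaces.

Several ingredients of the proof are borrowed. Poincaré series in towers of covers are used as in [Ko], peak sections come from [Ti], and Lemma 3.2 is a form of the weighted estimate of [BC]. Recovering points as joint eigenvectors of multiplication operators is an idea of Cowen and Douglas [CD]. The universal period map of Nag and Sullivan [NS] is a one-dimensional relative.

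### *Notation*

The varieties $X$ and $Y$ are smooth, connected and projective over $\mathbf C$, and $n=\dim X\ge1$. We write $K$ for the canonical bundle. Coverings carry Kähler metrics pulled back from the base. The letters $C,c$ denote positive constants.

## 1. Basic remarks about period maps

Let $V$ be a complex vector space with a nondegenerate Hermitian form $Q$, and put $G=U(V,Q)$. Let $D$ be the period domain of orthogonal decompositions $V=\bigoplus V^p$ of given dimensions, with $(-1)^pQ>0$ on $V^p$. Put $F^p=\bigoplus_{j\ge p}V^j$.

A *variation* on $X$ consists of a representation $\pi_1(X)\to G$ and an equivariant, holomorphic, horizontal map
$$f:\tilde X\to D.$$
Here $\tilde X$ is the covering whose group is the image $\Gamma$ of the representation. **We always assume that $\Gamma$ is discrete**, as it is for an integral variation. Then $f$ is proper. We call $f$ *generically finite* if it is an immersion at some point.

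The contents of this section and of §3 apply equally to a disconnected $\Gamma$-covering of a connected variety.

### *The Griffiths line bundle*

Let $r_p=\dim F^p$, and put
$$W=\bigotimes_p\textstyle\bigwedge^{r_p}V,\qquad L=\displaystyle\bigotimes_p\det F^p\subset W\otimes\mathcal O_D ,$$
the products being over those $p$ with $0<r_p<\dim V$. Then $W$ is a direct summand of $V^{\otimes r}$, with $r=\sum r_p$. The line $L$ is the last step of its Hodge filtration, and $q\mapsto L_q$ embeds $D$ in $\mathbf P(W)$.

We also write $Q$ for the induced form on $W$, with its sign chosen to be positive on $L$. On $L$ it is the Hodge metric. We keep the name $L$ for all pullbacks and for the bundles which they define on quotients.

By Griffiths [Gr], the curvature of $L$ is positive on nonzero horizontal vectors. Its pullback $\Theta$ to $\tilde X$ therefore dominates a positive multiple of the pullback of an invariant metric of $D$. Thus $L$ is nef on $X$, and $\Theta>0$ exactly where $f$ is an immersion. The number
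$$v_X=\int_Xc_1(L)^n$$
is positive if and only if $f$ is generically finite.

Suppose $v_X>0$. By Wilson's theorem [La, 2.3.9] there is an effective divisor $E_0$ such that $L^m(-E_0)$ is globally generated for all large $m$. Since $L$ is big, for some $m_0$ there is a nonzero section
$$e\in H^0(X,L^{m_0}\otimes K^{-1})$$
which vanishes on $E_0$ and wherever $f$ is not an immersion. Let $E$ be its divisor. For each large $m$ there are finitely many $u_j\in H^0(X,L^m)$ with
$$\max_j|u_j|\ge c\,|e|. \tag{1.1}$$

### *A weight function*

Fix $o\in D$. For $q=g\cdot o$ put $\rho(q)=r\log\|g\|$, using the Hilbert-Schmidt norm defined by the Hodge metric at $o$. Since $\|g^{-1}\|=\|g\|$, the function $\rho$ is nonnegative and proper, and the Hodge norms on $W$ satisfy $|w|_q\le e^{\rho(q)}|w|_o$. Each $w\in W$ thus gives a holomorphic section
$$P_w=Q(\,\cdot\,,w)\ \text{ of }L^{-1},\qquad |P_w|\le Ce^{\rho}.$$

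The left invariant derivatives of $\|g\|^2$ are bounded by multiples of $\|g\|^2$. Hence the first two derivatives of $\rho$ are bounded in an invariant metric. Writing $\rho$ also for $\rho\circ f$, we get
$$i\partial\rho\wedge\bar\partial\rho\le C\Theta,\qquad -C\Theta\le i\partial\bar\partial\rho\le C\Theta. \tag{1.2}$$

By discreteness, distinct elements of $\Gamma$ of norm at most $R$ are at distance at least $c/R$ in $\mathrm{End}(V)$. Their number is therefore polynomially bounded in $R$. So we can fix $b_0>0$ such that
$$\sum_{\gamma\in\Gamma}e^{-b_0\rho(\gamma x)}\quad\text{converges locally uniformly.} \tag{1.3}$$
The sum is bounded on $\tilde X$, and $e^{-b_0\rho}$ is integrable.

## 2. Hodge maps

Fix a variation on $X$. Given a continuous map $h:Y\to X$, put $\tilde Y=Y\times_X\tilde X$. For $\Gamma'\subset\Gamma$ of finite index, write $X'=\Gamma'\backslash\tilde X$ and $Y'=\Gamma'\backslash\tilde Y$.

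**Definition.** A *Hodge map* is a continuous map $h:Y\to X$, together with an equivariant holomorphic horizontal map $f_Y:\tilde Y\to D$, such that
$$h^*:H^n(X',V^{\otimes j})\to H^n(Y',V^{\otimes j})$$
preserves the Hodge filtrations for all $j$ and all $\Gamma'$.

The filtrations are those of Deligne and Zucker [Zu], induced by the filtered de Rham complexes. The condition depends only on the homotopy class of $h$, so we take $h$ to be smooth. Holomorphic maps are Hodge maps, and so are restrictions of Hodge maps to smooth subvarieties. In the language of [S2], we are testing the Hodge filtration on the shape only against the coefficient stacks $K(G,1)$ and $K(V^{\otimes j}/G;n)$, with $G$ complexified.

Suppose $\dim Y=n$, and let $d$ be the degree of $h$. For $n$-forms with values in $W^{\otimes k}$, let $Q(\alpha,\beta)$ be the wedge product of $\alpha$ with the conjugate of $\beta$, contracted by $Q$. Put
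$$\langle\alpha,\beta\rangle=i^{n^2}\int Q(\alpha,\beta).$$
For closed forms on a compact base this depends only on the cohomology classes. On sections of $K\otimes L^k$ it is the $L^2$ inner product.

The last step of the Hodge filtration on $H^n(X',W^{\otimes k})$ is $H^0(X',K\otimes L^k)$. We will use the Hodge condition only through the following consequence.

> **(∗)** For each $s\in H^0(X',K\otimes L^k)$, the form $h^*s$ is cohomologous to some $t\in H^0(Y',K\otimes L^k)$.

Necessarily $\|t\|^2=d\,\|s\|^2$. Suppose that $d\ne0$ and $v_X>0$. Then $d>0$ and $s\mapsto t$ is injective. Asymptotic Riemann-Roch for nef line bundles gives
$$v_Y\ge v_X>0. \tag{2.1}$$
In particular $f_Y$ is generically finite, and §1 provides a section $e_Y$ with divisor $E_Y$.

## 3. Sections on the covering

Assume $f$ is generically finite. Let $\mathcal S_k^b(X)$ be the space of holomorphic sections $s$ of $K\otimes L^k$ on $\tilde X$ with $e^{b\rho}s\in L^2$. By the mean value inequality, such a section satisfies $|s|\le Ce^{-b\rho}$. Multiplication by $P_w$ sends $\mathcal S_{k+1}^{b+1}$ to $\mathcal S_k^b$.

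We use two standard theorems [De, VIII.6.1 and VIII.9.4]. In both, the underlying $n$-fold admits a complete Kähler metric, and $H$ is a Hermitian line bundle with curvature $\Theta_H\ge0$. Removing finitely many points preserves the existence of a complete Kähler metric.

* **(Hörmander-Demailly)** Let $s$ be an $H$-valued $(n,0)$-form and $\alpha$ a $(0,1)$-form with $i\bar\alpha\wedge\alpha\le\varphi\,\Theta_H$, for a function $\varphi\ge0$. If $\alpha\wedge s$ is $\bar\partial$-closed and $\int\varphi|s|^2<\infty$, then $\alpha\wedge s=\bar\partial u$ with $\int|u|^2\le\int\varphi|s|^2$.
* **(Skoda)** Let $P=(P_j)$ be holomorphic sections of a line bundle $A$ with no common zero. A holomorphic section $s$ of $K\otimes H\otimes A^{n+2}$ with $\int|s|^2|P|^{-2n-4}<\infty$ can be written as $\sum P_js_j$, with $s_j$ holomorphic and $\int|s_j|^2|P|^{-2n-2}<\infty$.

Call a section $\sigma$ of $L^m$ a *peak* at $x_0$ if $|\sigma|$ has a nondegenerate maximum equal to $1$ at $x_0$, and its supremum outside any neighborhood of $x_0$ is less than $1$.

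**Lemma 3.1.** *Fix $b\ge0$.*

*(A) Given finitely many points where $f$ is an immersion, $\mathcal S_k^b$ maps onto the $2$-jets at these points for all large $k$. The bound on $k$ is locally uniform in the points.*

*(B) Let $x_0$ be a point not lying over $E$. For large $k$ there are $s_k\in\mathcal S_k^b$ such that $es_k$ is a peak at $x_0$, and such that the measures $|s_k|^2/\|s_k\|^2$ tend to the Dirac mass at $x_0$.*

*Proof:* Choose disjoint coordinate balls centered at the points, with $\Theta>0$ on their closures. Let $\chi$ be a cutoff function supported in the balls and equal to $1$ near the centers. Put $\psi=(n+2)\chi\log|z|^2$.

Away from the centers, multiply the metric of $L^k$ by $e^{2b\rho-\psi}$. By (1.2) the curvature is at least $\Theta$ for large $k$. Given a holomorphic section $s'$ on the balls, we can solve $\bar\partial u=\bar\partial\chi\wedge s'$ with
$$\int|u|^2e^{2b\rho-\psi}\le C\int_{\operatorname{supp}d\chi}|s'|^2,$$
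where $C$ is independent of $k$. The section $u$ extends across the centers and vanishes there to order $3$. Thus $\chi s'-u\in\mathcal S_k^b$ has the same $2$-jets as $s'$. This proves (A).

For (B), take the ball small and choose a frame $\varepsilon$ of $L$ on it such that $|\varepsilon|$ has a unique, nondegenerate maximum $1$ at $x_0$. Take $s'=\varepsilon^{k+m_0}/e$ and $s_k=\chi s'-u$. Then $\|u\|\le C\lambda^k$ for some $\lambda<1$, while $\|\chi s'\|^2\ge ck^{-n}$. This gives the statement about measures.

Choose a ball $B$ about $x_0$ such that $\chi=1$ and $|\varepsilon|\ge\lambda^{1/2}$ on $2B$. There $u/s'$ is holomorphic, vanishes to order $3$, and has $L^2$ norm $O(\lambda^{k/2})$. Hence on $B$
$$es_k=\varepsilon^{k+m_0}\bigl(1+O(\lambda^{k/2}|z|^3)\bigr).$$
Outside $\frac12B$ the $L^2$ norm of $s_k$ is exponentially small. The mean value inequality on balls of radius $1/k$ loses only a factor $Ck^n$, so $|es_k|$ is exponentially small outside $B$. Thus $es_k$ is a peak. ∎

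**Lemma 3.2.** *Fix $b\ge0$ and let $k$ be large. Suppose $u$ is a holomorphic section of $K\otimes L^k$ with $e^{-b\rho}u\in L^2$, and $\langle u,t\rangle=0$ for all $t\in\mathcal S_k^b$. Then $u=0$. In particular $\mathcal S_k^b$ is dense in $\mathcal S_k^0$.*

*Proof:* Put $w=e^{-2b\rho}u$, so that $\bar\partial w=-2b\,\bar\partial\rho\wedge w$. With the weight $e^{2b\rho}$, the curvature of $L^k$ is at least $(k-C)\Theta$. By (1.2), for large $k$ we can solve $\bar\partial v=\bar\partial w$ with $\|e^{b\rho}v\|\le\frac12\|e^{b\rho}w\|$. Then $w-v\in\mathcal S_k^b$, and
$$0=|\langle u,w-v\rangle|\ge\tfrac12\|e^{-b\rho}u\|^2.\qquad∎$$

**Lemma 3.3.** *Fix $b\ge0$ and let $k$ be large. Let $q\in D$ be any point such that $f$ is an immersion along $f^{-1}(q)$. Put $P_j=P_{w_j}$, where the $w_j$ form a basis of $L_q^\perp$. Then every $s\in\mathcal S_k^{b+n+1}$ which vanishes to order $3$ along $f^{-1}(q)$ is of the form $\sum P_js_j$ with $s_j\in\mathcal S_{k+1}^b$.*

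*Proof:* The fiber is finite. The $P_j$ generate the maximal ideal at each of its points.

We claim that $|P|$ is bounded below outside any neighborhood of the fiber. Write a unit vector of $L_{f(x)}$ as $\ell+\ell'$, with $\ell\in L_q$ and $\ell'\in L_q^\perp$. Then $|P(x)|$ is comparable to $|\ell'|_q$, and $|\ell|^2=1-Q(\ell',\ell')$. If $|P(x)|$ is small, it follows that $f(x)$ is near $q$. The claim follows because $f$ is proper.

Consequently $\int|s|^2|P|^{-2n-4}e^{2(b+n+1)\rho}<\infty$. Apply Skoda's theorem on the complement of the fiber, with $A=L^{-1}$ and with $H=L^{k+n+2}$ weighted by $e^{2(b+n+1)\rho}$. By (1.2), $H$ is semipositive for $k$ beyond a bound independent of $q$. Since $|P|\le Ce^\rho$, the resulting $s_j$ satisfy $e^{b\rho}s_j\in L^2$. They therefore extend across the fiber. ∎

## 4. The Torelli theorem

For a Hodge map put
$$Z=(\tilde Y\times_D\tilde X)/\Gamma .$$
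This is compact, because $f$ is proper. It is finite over $Y\times X$, hence projective. The two pullbacks of $L$ to $Z$ agree.

An $n$-dimensional component $Z_i$ which is generically finite over both $X$ and $Y$ acts by pullback and trace, giving maps
$$Z_i^*:H^0(X',K\otimes L^k)\to H^0(Y',K\otimes L^k).$$

**Theorem 4.1.** *Let $X$ carry a polarized complex variation of Hodge structure with discrete monodromy and generically finite period map. Let $h:Y\to X$ be a Hodge map of degree $d\ne0$, with $\dim Y=\dim X$.*

*(A) There are distinct components $Z_i$ of $Z$, generically finite and surjective over $X$ and $Y$, and nonzero integers $a_i$, such that*
$$h^*=\sum a_iZ_i^*\quad\text{on }H^0(X',K\otimes L^k)$$
*for all large $k$ and all $X'$. Moreover*
$$\sum a_i^2\deg(Z_i/X)=d,\qquad \sum a_i^2\deg(Z_i/Y)=d\,\frac{v_X}{v_Y}.$$

*(B) Suppose that $|d|=1$, or that $h^*c_1(L)=c_1(L)$ in real cohomology. Then the sum has a single term, with $a_1=\pm1$, and $Z_1$ is the graph of a dominant rational map $\phi:Y\dashrightarrow X$ of degree $d$. This map has an equivariant lift $\tilde\phi$ with $f\circ\tilde\phi=f_Y$.*

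The condition on $c_1(L)$ holds automatically when $f$ and $f_Y$ take values in the same bounded symmetric subdomain stable under $\Gamma$, for instance in weight one. Indeed $f\circ h$ and $f_Y$ are then equivariantly homotopic.

**Corollary 4.2.** *If the period map of $X$ is finite and $h$ is a Hodge homotopy equivalence, then $\phi$ is an isomorphism $Y\cong X$.*

*Proof:* Period maps are constant on rational curves [Gr], so $X$ contains none. Hence the birational map $\phi$ is a morphism. A birational morphism of smooth projective varieties with equal $b_2$ is an isomorphism. ∎

**Corollary 4.3.** *Let $X$ be as in the theorem and let $Y$ have any dimension. Let $h:Y\to X$ be a Hodge map which is nonzero on $H^{2n}(X,\mathbf C)$ and satisfies $h^*c_1(L)=c_1(L)$. Then there is a dominant rational map $\phi:Y\dashrightarrow X$ with an equivariant lift satisfying $f\circ\tilde\phi=f_Y$.*

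*Proof:* The semipositive form $\Theta^n$ on $Y$ is nonzero. So $h$ has positive degree on a general complete intersection $Y_1\subset Y$ of dimension $n$. By (B), the map $Z\to Y$ has a rational section over $Y_1$ which dominates $X$.

In particular $f_Y(\tilde Y)$ is not contained in the set of critical values of $f$, so $Z\to Y$ is generically finite. By Bertini's theorem, each component of $Z$ dominating $Y$ stays irreducible, of the same degree, over the generic point of $Y_1$. One of these components therefore has degree one over $Y$ and dominates $X$. ∎

We make a few remarks before the proof. Some hypothesis on the fundamental group is needed: cubic surfaces have moduli, although all their cohomology is of type $(p,p)$. The integrality of the $a_i$ is what separates different ramified covers of the same period image, and it uses the fact that $h$ is a map of spaces. We do not claim that $\phi$ is homotopic to $h$. This does follow in Corollary 4.2 when $\tilde X$ is contractible. We leave open the cases of nondiscrete monodromy and of noncompact varieties.

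## 5. Products of curves

Let $t\in\mathbf C^*$. Rescaling the Higgs field defines a tensor functor $M\mapsto tM$ on semisimple local systems [S1]. Multiplication by $t^p$ on the $p$-forms of the Dolbeault complex defines an isomorphism $t_*:H^*(X,M)\to H^*(X,tM)$.

Call a homotopy equivalence $h:Y\to X$ *equivariant* if for each $t$ there is a tensor isomorphism $\eta:h^*(tM)\cong t(h^*M)$ with $\eta\,h^*t_*=t_*h^*$ on cohomology. This is what equivariance for the action of [KPT] says about semisimple local systems and their cohomology. No coherence in $t$ is required.

**Corollary 5.1.** *Let $X$ be a smooth closed subvariety of a product of compact hyperbolic curves $B_i$, with projections $p_i$. For each equivariant homotopy equivalence $h:Y\to X$ there is a unique isomorphism $\phi:Y\to X$ such that $p_i\phi$ is homotopic to $p_ih$ for all $i$. Thus $h\mapsto\phi$ is a retraction from equivariant homotopy equivalences onto isomorphisms.*

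*Proof:* Discard the constant projections, and take $t=2$. If $M$ is a variation, multiplication by $t^p$ on its $p$-th Hodge piece is an isomorphism $c_M:tM\cong M$. The composite $c_Mt_*$ acts by $t^p$ on the $p$-th Hodge piece of cohomology.

Suppose $h^*M$ is also given the structure of a variation. Then
$$z_M=c_{h^*M}\,\eta\,(h^*c_M)^{-1}$$
is an automorphism of $h^*M$, and $h^*$ intertwines the two actions of $t$ up to the factor $z_M$. These automorphisms are compatible with tensor products and with maps which are Hodge morphisms on both sides. Suppose $z_M$ has finite order and preserves the Hodge decomposition. Comparing absolute values of eigenvalues then shows that $h^*$ preserves the Hodge decomposition of cohomology. This applies first to $M=\mathbf C$, where $z_M=1$.

Let $V_i$ be the pullback to $X$ of a uniformizing variation of rank two on $B_i$, with monodromy in $SU(1,1)$. The local system $h^*V_i$ is irreducible, nonunitary and fixed by $t$. So it is a variation with Hodge numbers $(1,1)$, by [S1, §4]. Its period map gives a holomorphic or antiholomorphic map $Y\to B_i$ homotopic to $p_ih$. The second case is excluded because $h^*$ preserves $H^{1,0}$. Thus $V=\bigoplus V_i$ has period maps on $X$ and on $Y$ with values in the same domain. Its monodromy is discrete and its period map on $X$ is finite.

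Each $z_{V_i}$ is a scalar of determinant one, hence $\pm1$. If $U$ is the direct image of the constant sheaf of a finite cover, then $z_U$ is an algebra automorphism, hence of finite order. The first two paragraphs now apply to $V^{\otimes j}\otimes U$ and show that $h$ is a Hodge map. Corollary 4.2 gives $\phi$. It is unique because homotopic nonconstant holomorphic maps to a hyperbolic curve coincide. ∎

## 6. The proof

We keep the hypotheses of Theorem 4.1. Put $b_1=b_0+n+2$. Take $k$ large enough that Lemma 3.2 holds on $\tilde X$ and $\tilde Y$ for $b=b_0+1$ and $b=b_1$, and that Lemma 3.3 holds for $b=b_0+1$.

We write $h$ also for the lift $\tilde Y\to\tilde X$. Since $Y$ is compact, the points $f(h(y))$ and $f_Y(y)$ are a bounded distance apart. So for fixed $k$, pullback by $h$ preserves bounds of the form $|s|\le Ce^{-b\rho}$.

### *Passing to the infinite covering*

**Proposition 6.1.** *There are $\Gamma$-equivariant linear maps $T:\mathcal S_k^{b_0}(X)\to\mathcal S_k^0(Y)$ with the following properties.*

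*(A) $\langle h^*s,\beta\rangle=\langle Ts,\beta\rangle$ for every holomorphic $n$-form $\beta$ on $\tilde Y$ with values in $W^{\otimes k}$ and $|\beta|\le Ce^{-b_0\rho}$.*

*(B) $\|Ts\|^2=d\,\|s\|^2$.*

*(C) $T(P_ws)=P_w\,Ts$ for $s\in\mathcal S_{k+1}^{b_0+1}(X)$ and $w\in W$.*

*Proof:* The group $\Gamma$ is finitely generated and linear. So it has a decreasing sequence of normal subgroups $\Gamma_\nu$ of finite index with trivial intersection. Let $X_\nu,Y_\nu$ be the corresponding covers.

Put $s_\nu=\sum_{\gamma\in\Gamma_\nu}\gamma s$. By (1.3) these sections are uniformly bounded and tend locally uniformly to $s$. Also $\|s_\nu\|^2_{X_\nu}=\langle s_\nu,s\rangle_{\tilde X}$ tends to $\|s\|^2$.

By (∗), the form $h^*s_\nu$ is cohomologous on $Y_\nu$ to a holomorphic section $t_\nu$ with $\|t_\nu\|^2=d\|s_\nu\|^2$. By the mean value inequality the lifts of the $t_\nu$ to $\tilde Y$ are uniformly bounded. A subsequence converges locally uniformly to a section $t$. Each compact subset of $\tilde Y$ injects into $Y_\nu$ for large $\nu$, so $t\in L^2$.

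The Poincaré series of $\beta$ over $\Gamma_\nu$ is a holomorphic form of top degree, hence closed. Unfolding its pairing with the exact form $h^*s_\nu-t_\nu$ gives $\langle h^*s_\nu-t_\nu,\beta\rangle_{\tilde Y}=0$. Dominated convergence gives (A) with $Ts=t$. By Lemma 3.2, (A) determines $Ts$, so $T$ is linear and equivariant.

Unfolding again,
$$d\|s_\nu\|^2=\langle h^*s_\nu,t_\nu\rangle_{Y_\nu}=\langle h^*s,t_\nu\rangle_{\tilde Y}\longrightarrow\langle h^*s,t\rangle .$$
By (A) and the density statement of Lemma 3.2, the limit equals $\|t\|^2$. This proves (B).

On $L^{k+1}$, multiplication by $P_w$ is the restriction of the flat map $W^{\otimes(k+1)}\to W^{\otimes k}$ which pairs the first factor with $w$. This flat map commutes with $h^*$. So for $t\in\mathcal S_k^{b_0+1}(Y)$, two applications of (A) give
$$\langle T(P_ws),t\rangle=\langle h^*s,w\otimes t\rangle=\langle Ts,w\otimes t\rangle=\langle P_wTs,t\rangle .$$
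Lemma 3.2 gives (C). ∎

### *The operator $T$ is local*

The set $f(\tilde X)\cup f_Y(\tilde Y)$ is closed analytic of pure dimension $n$ in $D$. Remove its singular locus and the images of the divisors lying over $E$ and $E_Y$. Call the remaining manifold $M^\circ$.

Its inverse images $\tilde X^\circ$ and $\tilde Y^\circ$ are complements of nowhere dense analytic sets. Each is a finite unramified covering of a union of components of $M^\circ$. Put $\tilde Z^\circ=\tilde Y^\circ\times_{M^\circ}\tilde X^\circ$. For $(y,x)\in\tilde Z^\circ$ we use the period maps to identify the fibers of $K\otimes L^k$ at $y$ and $x$.

Fix $y\in\tilde Y^\circ$ and put $q=f_Y(y)$. Let $k$ be large enough for Lemma 3.1(A) to apply along $f^{-1}(q)$ with $b=b_1+1$.

Suppose $s\in\mathcal S_k^{b_1}(X)$ vanishes on $f^{-1}(q)$, and take $P_j$ as in Lemma 3.3. They generate the maximal ideals along the fiber. So Lemma 3.1(A) gives $s_j\in\mathcal S_{k+1}^{b_1+1}$ such that $s-\sum P_js_j$ vanishes there to order $3$. Lemma 3.3 then gives
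$$s=\sum P_js_j',\qquad s_j'\in\mathcal S_{k+1}^{b_0+1}.$$
Every $P_j$ vanishes at $q$. Therefore $Ts(y)=0$, by Proposition 6.1(C).

It follows that there are unique numbers $a(y,x)$ with
$$Ts(y)=\sum_{f(x)=f_Y(y)}a(y,x)\,s(x)\qquad\text{for all }s\in\mathcal S_k^{b_1}(X). \tag{6.1}$$
They do not depend on $k$, by Proposition 6.1(C) with $P_w(q)\ne0$. The bound on $k$ is locally uniform in $y$. Applying (6.1) to sections whose values form a basis along the fiber shows that $a$ is holomorphic on $\tilde Z^\circ$. By uniqueness it is $\Gamma$-invariant.

### *The coefficients are constant*

Fix $x_0\in\tilde X^\circ$ and take the sections $s_k$ of Lemma 3.1(B), with $b=b_1$. Their mass concentrates at $x_0$. Integrate the square of (6.1) over small neighborhoods of the points $y$ above $f(x_0)$, divide by $\|s_k\|^2$, and let $k\to\infty$. Proposition 6.1(B) gives
$$\sum_y|a(y,x_0)|^2\le d.$$

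Thus $a$ is bounded. The closures in $Z$ of the components of $\tilde Z^\circ/\Gamma$ are finitely many irreducible projective varieties $Z_i$. They are generically finite and surjective over $X$ and $Y$. A bounded holomorphic function on a Zariski open subset of $Z_i$ is constant. Let $a_i\in\mathbf C$ be the value of $a$ on $Z_i$.

The operator $A=\sum a_iZ_i^*$, acting on the $\Gamma$-coverings, is bounded on $L^2$ forms and preserves holomorphic forms. For all large $k$, we have $Ts=As$ near one point of $\tilde Y^\circ$ and near its translates. These meet every component of $\tilde Y$. Therefore
$$T=A\quad\text{on }\mathcal S_k^{b_1}(X). \tag{6.2}$$

Now repeat the computation with $s_k$. Since $A$ is bounded on $L^2$, the part of $s_k$ outside a neighborhood of $x_0$ contributes nothing in the limit. The inequality becomes an equality:
$$\sum|a_i|^2\deg(Z_i/X)=d. \tag{6.3}$$

### *The coefficients are integers*

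Consider the complex manifold
$$\mathcal M=\tilde X\times\overline{\tilde Y}$$
of dimension $N=2n$, where the bar denotes the conjugate complex structure. Let $\Lambda\subset\mathcal M$ be the graph of $h$. Let $\xi=\sum a_i[\tilde Z_i]$ be the current of integration over the inverse images of the $Z_i$.

For sections $\sigma,\tau$ of $L^m$ on $\tilde X$ and $\tilde Y$, the expression
$$[\sigma,\tau](x,y)=Q(\sigma(x),\tau(y))$$
is a holomorphic function on $\mathcal M$. In the same way, sections $s,t$ of $K\otimes L^k$ give a holomorphic $N$-form $[s,t]$. These expressions are multiplicative.

Let $\mathcal A$ be the algebra spanned by the $[\sigma,\tau]$ with $\sigma,\tau$ bounded and $m\ge0$. Let $\Omega$ be the $\mathcal A$-module spanned by the $[s,t]$ with $s\in\mathcal S_k^{b_1}(X)$, $t\in\mathcal S_k^{b_1}(Y)$, and $k$ in the range of (6.2).

Write $p(x,y)=|Q(\ell_x,\ell_y)|$, where $\ell_x$ and $\ell_y$ are unit vectors of $L$. Then $|[\sigma,\tau]|=|\sigma||\tau|\,p^m$. The function $p$ is bounded on $\Lambda$ and equal to $1$ on the $\tilde Z_i$. So on these sets the functions in $\mathcal A$ are bounded and the forms in $\Omega$ are absolutely integrable. By Proposition 6.1(A) and (6.2),
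$$\int_\Lambda\omega=\xi(\omega)\qquad\text{for all }\omega\in\Omega .$$

Fix $i$ with $a_i\ne0$, and a point $z_0$ of $\tilde Z^\circ$ over $Z_i$, with coordinates $x_0$ and $y_0$. By Lemma 3.1(B) there are peaks $\sigma=es$ at $x_0$ and $\tau=e_Yt$ at $y_0$, of the same large weight $m$, with $s,t$ in spaces $\mathcal S^{b_1}$. Put $g=[\sigma,\tau]$, normalized so that $g(z_0)=1$. We check the four conditions of Proposition 7.1.

1. Near $z_0$, the set $\tilde Z^\circ$ is the graph of a local biholomorphism between $\tilde X$ and $\tilde Y$. It is therefore totally real in $\mathcal M$, of real dimension $N$.

2. On the support of $\xi$ we have $|g|=|\sigma(x)||\tau(y)|$, which has the required maximum at $z_0$. The vector $\tau(y_0)$ is a multiple of $\sigma(x_0)$. So $\partial_xg(z_0)$ is a multiple of $\partial|\sigma|^2(x_0)=0$. The same holds in the variable $y$, and $dg(z_0)=0$.

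3. Take $u_j$ on $X$ and $u'_l$ on $Y$ as in (1.1), of weight $m+1$, and put $g_{jl}=[u_j,u'_l]$. Then
$$\max|g_{jl}|\ge c\,|e||e_Y|\,p^{m+1},\qquad |g|\le C|e||e_Y|\,p^m e^{-b_1\rho(x)-b_1\rho(y)}.$$
Where $|g|\ge\eta>0$ and all $|g_{jl}|\le R$, these inequalities bound $p$, and then bound $\rho(x)+\rho(y)$. So this set is compact.

4. Where $g\ne0$, we have $p\ne0$ and neither coordinate lies over $E$ or $E_Y$. Apply Lemma 3.1(A), and multiply the resulting sections by $e$ and $e_Y$. This shows that $\mathcal A$ separates points and tangent vectors there. The same lemma shows that $\Omega$ generates the canonical bundle there.

Proposition 7.1 gives $a_i\in\mathbf Z$. We discard the components with $a_i=0$.

### *Conclusion*

The two pullbacks of $L$ to $Z_i$ agree, so $\deg(Z_i/X)\,v_X=\deg(Z_i/Y)\,v_Y$. With (6.3), this gives both formulas in (A).

Next we descend (6.2) to a finite cover $X'$. The Poincaré series map $\mathcal S_k^{b_1}(X)\to H^0(X',K\otimes L^k)$ is onto, since a section orthogonal to its image vanishes by Lemma 3.2. Let $u=\sum_{\gamma\in\Gamma'}\gamma s$, and let $u'$ be the holomorphic representative of $h^*u$ given by (∗). For $t\in\mathcal S_k^{b_1}(Y)$ we have
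$$\langle u',t\rangle=\langle h^*u,t\rangle=\sum_\gamma\langle A\gamma s,t\rangle=\langle Au,t\rangle .$$
Thus $u'=Au$ by Lemma 3.2. This finishes (A).

For (B), note that $d\,v_X/v_Y$ is a positive integer by (A). If $|d|=1$, then $d=1$ and this integer is at most $1$ by (2.1). If $h^*c_1(L)=c_1(L)$, then $v_Y=d\,v_X$. In both cases
$$\sum a_i^2\deg(Z_i/Y)=1.$$
So there is one component, it has coefficient $\pm1$, and it is birational to $Y$. Its degree over $X$ is $d$ by (6.3). It is the graph of $\phi$, and its inverse image in $\tilde Y\times_D\tilde X$ is the graph of $\tilde\phi$. ∎

## 7. APPENDIX: An integrality criterion

We use standard Stein theory [Hö, Chapter VII], and the following theorem of Andreotti and Narasimhan [AN]. If $U'$ is a Runge open Stein subset of a Stein manifold $U$ of dimension $N$, then
$$H_{N+1}(U,U';\mathbf Z)=0\quad\text{and}\quad H_N(U,U';\mathbf Z)\text{ is torsion free}.$$

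**Proposition 7.1.** *Let $\mathcal M$ be a complex manifold of dimension $N$. Let $\Lambda\subset\mathcal M$ be a properly embedded oriented real submanifold of dimension $N$, and $\xi$ a current of order zero and dimension $N$. Put $S=\Lambda\cup\operatorname{supp}\xi$.*

*Let $\mathcal A$ be a unital algebra of holomorphic functions which are bounded on $S$. Let $\Omega$ be an $\mathcal A$-module of holomorphic $N$-forms which are absolutely integrable for $\Lambda$ and $\xi$, and satisfy $\int_\Lambda\omega=\xi(\omega)$. Suppose that $g\in\mathcal A$ and $z_0\in\mathcal M$ have the following properties.*

1. *Near $z_0$ we have $\xi=a[\Delta]$, where $a\in\mathbf C^*$ and $\Delta$ is an oriented totally real $N$-dimensional submanifold through $z_0$.*
2. *We have $g(z_0)=1$ and $dg(z_0)=0$. On $\Delta$, the function $|g|$ has a nondegenerate maximum at $z_0$. On the part of $\operatorname{supp}\xi$ outside any neighborhood of $z_0$, its supremum is less than $1$.*
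3. *There are finitely many $g_j\in\mathcal A$ such that $\{|g|\ge\eta,\ \max|g_j|\le R\}$ is compact for all $\eta,R>0$.*
4. *On $\{g\ne0\}$, the algebra $\mathcal A$ separates points and tangent vectors, and $\Omega$ generates the canonical bundle.*

*Then $a$ is an integer.*

*Proof:* Choose $0<\eta<\eta_1<\eta_2<1$ such that $\operatorname{supp}\xi\cap\{|g|\ge\eta\}$ lies in a small ball of $\Delta$. Take $\eta_1$ to be a regular value of $|g|$ on $\Lambda$ and $\Delta$.

Scale the $g_j$ so that $|g_j|\le\frac12$ on $S$. By conditions 3 and 4 we may add further functions, scaled in the same way, so that $\Phi=(g,g_1,\dots,g_r)$ is an injective immersion on the compact set $\{|g|\ge\eta,\ |g_j|\le1\}$. Then $\Phi$ embeds
$$U=\{|g|>\eta,\ |g_j|<1\}$$
as a closed submanifold of
$$\Pi=\{|w_0|>\eta,\ |w_j|<1\}\subset\mathbf C^{r+1}.$$

For $t>\eta$ put $\Pi_t=\Pi\cap\{|w_0|<t\}$ and $U_t=U\cap\{|g|<t\}$. These are Stein and Runge in $\Pi$ and $U$ respectively. Choose $\omega_1,\dots,\omega_l\in\Omega$ generating the canonical bundle of $U$.

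Let $\Lambda^+$ and $\Delta^+$ be the compact parts of $\Lambda$ and $\Delta$ where $|g|\ge\eta_1$. They are relative cycles of the pair $(U,U_{\eta_2})$. Put $\mu^+=\Lambda^+-a\Delta^+$. Let $\mu^-$ be the rest of $\Lambda-\xi$, which is carried by $S\cap\{|g|\le\eta_1\}$.

**Claim:** *Integration over $\mu^+$, on holomorphic $N$-forms on $U$, is continuous for the topology of compact convergence on $U_{\eta_2}$.*

Write $F\in\mathcal O(\Pi)$ as $F^++F^-$, separating the nonnegative and negative powers of $w_0$. On $\Phi(S)$ the function $F^+$ is a uniform limit of polynomials. The hypothesis therefore gives
$$\int_{\mu^+}F^+(\Phi)\,\omega_i=-\int_{\mu^-}F^+(\Phi)\,\omega_i .$$
Consequently
$$\Bigl|\int_{\mu^+}F(\Phi)\,\omega_i\Bigr|\le C\Bigl(\sup_{|w_0|\le\eta_1}|F^+|+\sup_{|w_0|\ge\eta_1}|F^-|\Bigr),$$
where $|w_j|\le\frac12$ in both suprema. By Cauchy's formula, the right side is bounded by a multiple of the supremum of $|F|$ on a fixed compact subset of $\Pi_{\eta_2}$.

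Thus $(F_i)\mapsto\int_{\mu^+}\sum F_i(\Phi)\omega_i$ extends continuously to $\mathcal O(\Pi_{\eta_2})^l$. It kills the global sections of the kernel of the sheaf surjection $\mathcal O_\Pi^l\to\Phi_*K_U$. By Runge approximation for coherent sheaves, it kills the sections of this kernel over $\Pi_{\eta_2}$. By Theorem B and the open mapping theorem, it descends to a continuous functional on $H^0(U_{\eta_2},K)$. By Theorem B on $\Pi$, this functional agrees with integration over $\mu^+$ on $H^0(U,K)$. This proves the claim.

Both $U$ and $U_{\eta_2}$ are Stein. So a class in $H^N(U,U_{\eta_2};\mathbf C)$ is represented by a holomorphic $N$-form $\omega$ on $U$ and a holomorphic form $\theta$ on $U_{\eta_2}$ with $d\theta=\omega$. Approximate $\theta$ by holomorphic forms $\theta_\nu$ on $U$. By Stokes' theorem, the value of the class on $\mu^+$ is
$$\int_{\mu^+}(\omega-d\theta_\nu)-\int_{\partial\mu^+}(\theta-\theta_\nu).$$
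This tends to zero by the claim. Hence
$$[\Lambda^+]=a[\Delta^+]\quad\text{in }H_N(U,U_{\eta_2};\mathbf C). \tag{7.1}$$

The real part of the complex Hessian of $\log g$ at $z_0$ is negative definite on $T_{z_0}\Delta$. It is therefore positive definite on $iT_{z_0}\Delta$. Choose a small closed disc $\Delta'\subset U$ through $z_0$, tangent to $iT_{z_0}\Delta$, on which $|g|>1$ away from $z_0$. Choose $t>1$ smaller than the minimum of $|g|$ on $\partial\Delta'$.

Then $\Delta'\cap U_t$ is a properly embedded submanifold of $U_t$ disjoint from $U_{\eta_2}$. It meets $\Delta^+$ transversally in the single point $z_0$. Intersection with it defines a homomorphism
$$I:H_N(U_t,U_{\eta_2};\mathbf Z)\to\mathbf Z,\qquad I(\Delta^+)=\pm1 .$$

Since $\Delta^+\subset U_t$, equation (7.1) shows that $[\Lambda^+]$ vanishes in $H_N(U,U_t;\mathbf C)$. The integral group is torsion free, so it vanishes there too. Thus $[\Lambda^+]$ comes from an integral class $\zeta\in H_N(U_t,U_{\eta_2};\mathbf Z)$. Since $H_{N+1}(U,U_t)=0$, equation (7.1) implies $\zeta=a[\Delta^+]$ in $H_N(U_t,U_{\eta_2};\mathbf C)$. Therefore $a=\pm I(\zeta)$ is an integer. ∎
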